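\documentclass[a4paper,aps,prd,nofootinbib,notitlepage,10pt]{revtex4-1}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}
\newcommand{\di}{\mathrm{d}}
\newcommand{\I}{\mathrm{i}}
\newcommand{\E}{\mathrm{e}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\St}{\mathrm{St}}

\begin{document}
\title{Volume matching in Hamiltonian spinfoam gravity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}\noindent
Wieland's Hamiltonian formulation of spinfoam gravity suggested that the theory lacks a constraint involving the volumes of the tetrahedra. We find such a constraint and show that it yields Regge calculus. The key is a rigidity theorem: on any triangulated 4-manifold, and near a generic Regge geometry, 4-simplices that agree on their common areas and volumes agree on all their common lengths. One first-class constraint per tetrahedron can therefore replace the two non-commuting shape-matching conditions. With this constraint, the Hamiltonian equations along the spinfoam edges are locally equivalent to the Lorentzian Regge equations. We then quantise on the usual spin-network Hilbert space and evaluate the discrete sum over spins and intertwiners near a generic geometry. To all orders in the large-spin expansion it is an integral over lengths whose phase is the Regge action. Curved solutions contribute at leading order, at fixed Barbero--Immirzi parameter and up to a curvature bound that does not shrink as the spins grow.
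\end{abstract}
\maketitle

\section{The problem}\noindent
Loop gravity describes a tetrahedron by five commuting observables, four areas and a volume. Regge calculus \cite{regge} uses six lengths. A spinfoam model has to produce the dynamics of the latter from the quantum numbers of the former.

Wieland \cite{wieland} turned this into a question of ordinary mechanics. He wrote spinfoam gravity as a Hamiltonian system on the edges of the foam, found no secondary constraints, and recovered the face amplitudes of the EPRL model \cite{eprl}. He also argued that a torsional condition may be missing, and proposed that the volume-weighted normals should close at every vertex. Is a condition on the volumes really what is missing? Can it give the Regge equations? And does it survive the discreteness of the spectra?

Something is needed. When the spins are summed over, the real geometric critical points of the EPRL model have deficit angles with $\beta\Xi_f\in2\pi\Z$, where $\beta$ is the Barbero--Immirzi parameter \cite{bonzom,hk}. This is the flatness problem. It arises because areas are more numerous than lengths \cite{brw}, and varying them freely gives too many equations. Classically, one can restrict the variations by constraints \cite{makela,ds}. The shape-matching conditions that do this are tied to the secondary simplicity constraints \cite{dr,as}. There are two per tetrahedron, and they do not commute. Asante, Dittrich and Haggard \cite{adh} therefore impose them through coherent states, and find that curvature survives at spin $j$ only if $\beta\sqrt{j}\,|\Xi_f|\lesssim1$. The EPRL model has a similar window \cite{hhlq,perini}, and Regge dynamics appears there for small $\beta$ \cite{han26}, or after regularising the spin sum in the non-metric directions \cite{han17}.

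Two works are closest to ours. In \cite{wieland2}, Wieland made the volume-weighted normals dynamical. The solutions are twisted geometries, and equivalence with Regge calculus was not established. Recently, Bruno, Don\`a and Sreeram \cite{bds} proved that the EPRL variational principle becomes that of Regge calculus when geometric closure and local flatness are both imposed as constraints. These restrict the full shapes of the tetrahedra. For the amplitude, they propose a candidate implementation.

This paper shows that half of the shape-matching conditions are redundant: it is enough to match the volumes. This fails for two glued 4-simplices taken in isolation, but it holds for a whole triangulation with fixed boundary data. Since the volume commutes with the areas, the uncertainty relation behind the bound of \cite{adh} no longer applies. We obtain a first-class Hamiltonian system that reproduces Regge calculus, and an amplitude for which we can prove the corresponding statement with all spectra kept discrete.

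Section \ref{II} reviews the phase space on an edge. Section \ref{III} is the classical part. It introduces the constraint, proves the rigidity theorem and solves the equations of motion. Section \ref{IV} defines the amplitude and performs the sum over spins.

\section{Spinors, framed tetrahedra and their volume}\label{II}
\subsection{The reduced phase space on an edge}\noindent
We fix a compact oriented combinatorial 4-manifold, possibly with boundary. Its 4-simplices, tetrahedra and triangles are labelled by the dual vertices $v$, edges $e$ and faces $f$. Its 1-simplices and 0-simplices are called \emph{bones} and \emph{points}. The link of a point is a 3-sphere or a 3-ball. We set $\hbar=1$, take $\beta>0$, and measure areas in units of $\beta\ell_{\mathrm P}^2$, where $\ell_{\mathrm P}^2=8\pi G$.

In \cite{wieland}, each triangle of a tetrahedron carries two spinors $(\pi_A,\omega^A)$. In time gauge the reality conditions are solved by $\pi_A=(\beta+\I)J\delta_{A\bar A}\bar\omega^{\bar A}/\|\omega\|^2$, where $J>0$ is the area. The spinor
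\begin{equation}
z=\sqrt{2J}\,\frac{\omega}{\|\omega\|^{1+\I\beta}}\label{zdef}
\end{equation}
is invariant under the remaining gauge flow \cite{sw}. It encodes $J$, a unit vector $m$, and a unit vector $u\perp m$, the flag. The kinetic term reduces to
\begin{equation}
\pi_A\di\omega^A+\mathrm{cc.}=-\mathrm{Im}\langle z|\di z\rangle=J\,(m\times u)\cdot\di u .
\end{equation}
The Gau\ss{} law $\sum_fJ_fm_f=0$ makes the four $m_f$ the outward normals of a tetrahedron. Dividing by rotations leaves the ten-dimensional space of \emph{framed tetrahedra}, with symplectic potential
\begin{equation}
\Theta=\sum_fJ_f\,(m_f\times u_f)\cdot\di u_f .
\end{equation}

For every triangle of the manifold choose one directed side. Let $t_f$ be its unit tangent, and let $\xi_f$ be the angle from $t_f$ to $u_f$ about $m_f$. A variation of the tetrahedron is a rotation plus a strain $\frac12\di g$, where $g$ is its metric. The rotation drops out by the Gau\ss{} law, so that
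\begin{equation}
\Theta=\sum_fJ_f\,\di\xi_f+\frac12\sum_fJ_f\,\di g(t_f,m_f\times t_f).\label{theta}
\end{equation}
Each term of the second sum depends only on the intrinsic geometry of one triangle, and changes sign with its orientation.

\subsection{Action--angle variables}\noindent
Fix the four areas and the orientation. The shapes then form a two-dimensional symplectic manifold \cite{km}, parametrised by the Gram matrix of three area vectors. This matrix ranges over a bounded plane section of the positive cone, and its determinant is proportional to $V^4$, where $V$ is the volume. As $\log\det$ is strictly concave, $V$ has a single critical point and its other level sets are circles. The critical point is the orthocentric tetrahedron, whose opposite sides are orthogonal \cite{gerber}. We exclude it.

Following \cite{bh}, let $2\pi\nu(J,V)$ be the symplectic area of the set of shapes with volume greater than $V$. Then $\partial\nu/\partial V<0$, and the flow of $\nu$ on shapes has period $2\pi$. The five functions $I_r=(\nu,J_f)$ are independent and commute. They are homogeneous of degree one under rescaling of the areas, as is $\Theta$.

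Take a local scale-invariant section of the map $I$, and let $\vartheta_r$ be the flow times measured from it. Then $\Theta=\sum_rI_r\di\vartheta_r+\sum_ra_r(I)\di I_r$. Since $\Theta$ vanishes on the generator of rescalings, $\sum_ra_rI_r=0$, and replacing $\vartheta_r$ by $\vartheta_r-a_r$ gives
\begin{equation}
\Theta=\sum_rI_r\,\di\vartheta_r .
\end{equation}
The flow of $J_f$ only shifts $\xi_f$. Hence
\begin{equation}
\vartheta_0=\theta_0,\qquad\vartheta_f=\xi_f+\theta_f,
\end{equation}
where $\vartheta_0$ is conjugate to $\nu$, and the $\theta_r$ are scale-invariant functions of the shape. Reflection of a tetrahedron reverses $\Theta$, and we assign the opposite angles to the mirror image. In the classical part we treat the angles as real numbers, that is, we work on the covering space. We return to their periods after Theorem \ref{thm2}.

\section{Hamiltonian dynamics with volume matching}\label{III}
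\subsection{The conditions at a vertex}\noindent
In \cite{wieland} the reduced variables are constant along an edge, while $(\pi,\omega)$ is continuous through a vertex, where the time normal jumps. Each flux is thus orthogonal to two normals. If the normals are in general position, the fluxes are those of a Lorentzian 4-simplex, up to a choice of orientation \cite{barrett}. We stay on this branch, with all 4-simplices oriented like the manifold.

Accordingly, an assignment $s$ of squared lengths to the bones is called \emph{admissible} if every 4-simplex is nondegenerate and Lorentzian, with spacelike tetrahedra. Let $\Xi^v_f$ be the boost between the two tetrahedra of $v$ that meet at $f$, with opposite signs for thin and thick wedges \cite{bf}. The Regge action and the Schl\"afli identity read
\begin{equation}
S_{\mathrm R}=\beta\sum_fJ_f\Xi_f,\qquad\Xi_f=\sum_{v\supset f}\Xi_f^v,\qquad\sum_{f\subset v}J_f\,\di\Xi_f^v=0.\label{regge}
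\end{equation}
On an internal triangle, $\Xi_f$ is the deficit angle.

Cut each edge at its midpoint, and give the half-edge $(ve)$ the tetrahedron $e$, oriented as a face of $v$. Across the vertex, $\|\omega\|^2$ changes by the factor $\E^{\Xi_f^v}$ \cite{wieland}, so by \eqref{zdef} the flag turns by $\beta\Xi^v_f$. The vertex conditions therefore say that the five tetrahedra bound a 4-simplex, and that
\begin{equation}
\xi_f^{ve}+\xi_f^{ve'}=\beta\,\Xi_f^v,\qquad f=e\cap e'.\label{flags}
\end{equation}
The sign on the right depends on orientation conventions and affects none of our results. At a midpoint the two tetrahedra are mirror images, so their actions are equal and their angles opposite.

Call $\mathcal G_v$ the set of data that satisfy the vertex conditions. Each triangle of $v$ occurs twice, with opposite orientations, and the second sum in \eqref{theta} cancels pairwise (compare \cite{dr}). In other words,
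\begin{equation}
\sum_{e\subset v}\sum_rI_r^{ve}\,\di\theta_r^{ve}=0.\label{cancel}
\end{equation}
The first sum in \eqref{theta} vanishes by \eqref{flags} and the Schl\"afli identity. Thus $\sum_e\Theta^{ve}=0$ on $\mathcal G_v$.

Now count dimensions. The set $\mathcal G_v$ has ten lengths and ten free flags, and lies in a phase space of dimension $50$. A Lagrangian submanifold would have dimension $25$. The vertex conditions are thus overdetermined by one dimension per tetrahedron. The closure condition proposed in \cite{wieland} cannot change this count, because the volume-weighted normals of a 4-simplex close identically.

\subsection{The volume constraint and its Dirac analysis}\noindent
Generically, the ten areas of a 4-simplex determine its geometry locally. They then determine the action variable $\nu^{ve}(J)$ of each of its tetrahedra. We require the tetrahedron on a half-edge to have this value:
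\begin{equation}
H_{ve}=\nu-\nu^{ve}(J)=0.\label{constraint}
\end{equation}
Equivalently, its volume must be the one dictated by the ten areas. Off shell, $J_f$ in \eqref{constraint} stands for the mean of the two areas that $f$ has on the half-edges of $v$.

Parametrise all half-edges by $t\in[0,1]$, from the vertex to the midpoint. Our action is
\begin{equation}
S=\sum_v\sum_{e\subset v}\int_0^1\Big(\Theta^{ve}-\mathcal N_{ve}(t)\,H_{ve}\,\di t\Big)-\sum_{e\text{ boundary}}\sum_rI_r\vartheta_r\Big|_{t=1},\label{action}
\end{equation}
with the vertex and midpoint conditions above, and with the areas and volumes fixed on the boundary. For $\mathcal N_{ve}=0$ this is the reduced form of the theory in \cite{wieland}. All endpoint terms in $\delta S$ vanish: at a vertex because $\sum_e\Theta^{ve}=0$, at a midpoint because the angles are opposite, and on the boundary because of the last term.

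The $H_{ve}$ are functions of commuting actions. They commute with one another, all actions are conserved, and there are no secondary constraints and no conditions on the multipliers. Put $N_{ve}=\int_0^1\mathcal N_{ve}\di t$. Integrating Hamilton's equations gives the angles at the midpoints:
\begin{subequations}\label{midpoint}
\begin{align}
\vartheta_0^{ve}&=\theta_0^{ve}+N_{ve},\label{mid0}\\
\vartheta_f^{ve}+\vartheta_f^{ve'}&=\beta\Xi_f^v+\theta_f^{ve}+\theta_f^{ve'}-\sum_{e''\subset v}N_{ve''}\frac{\partial\nu^{ve''}}{\partial J_f}.\label{midf}
\end{align}
\end{subequations}
The constraints already hold on $\mathcal G_v$. What they add is their flow, which supplies the five missing dimensions: the data \eqref{midpoint} form a Lagrangian submanifold $\Lambda_v$.

\subsection{Can one constraint per tetrahedron be enough?}\noindent
Two neighbouring 4-simplices now have to agree on five numbers, whereas their common tetrahedron has six. There is room for hope, because the usual matching conditions are redundant. On a closed manifold with $f_k$ simplices of dimension $k$ and Euler characteristic $\chi_{\mathrm E}$, the excess of areas over lengths is $f_2-f_1=f_3-f_4-f_0+\chi_{\mathrm E}$, and we have $f_3$ constraints to remove it. The question is whether enough of them are independent.

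Call an admissible geometry \emph{regular} if it has the following three properties.
\begin{enumerate}
\item[(R1)] In every 4-simplex the ten areas are local coordinates.
\item[(R2)] No tetrahedron is orthocentric.
\item[(R3)] Let $h_v$ be independent first-order variations of the metrics of the 4-simplices. If they agree on the areas and volumes of all shared triangles and tetrahedra, and leave those on the boundary unchanged, then they come from a single variation of the internal lengths.
\end{enumerate}

\begin{theorem}\label{thm1}
For every triangulation there is a polynomial $\Delta(s)$ such that all admissible geometries with $\Delta(s)\neq0$ are regular. This polynomial does not vanish identically, even on the geometries $s_{ij}=(X_i-X_j)^2$ obtained by placing the points at positions $X_i$ in Minkowski space.
\end{theorem}

So almost every curved geometry is regular, and so is almost every flat one. Some genericity is necessary, since at an orthocentric tetrahedron the volume adds nothing to the areas at first order. The theorem differs from the volume rigidity studied in \cite{cjt}, where the simplices share their points in a common ambient space and so agree on their lengths from the start.

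\subsection{Proof of the rigidity theorem}\noindent
We reduce (R3) to a linear system around each point. We solve this system in a limit where the geometry collapses to a plane, and show that none of the solutions survives the first correction.

\paragraph*{(i) One tetrahedron.} Let a tetrahedron be spanned by $x_1,x_2,x_3$, with $g_{ij}=x_i\cdot x_j$. Write a variation of its metric as $h=\sum h^{ij}x_i\otimes x_j$, identifying vectors and covectors. We have $\delta V/V=\frac12\mathrm{tr}\,h$ and $\delta J_f/J_f=\frac12(\mathrm{tr}\,h-h(m_f,m_f))$. The four normals point along the three dual basis vectors and their sum. Therefore $h$ preserves the areas and the volume if and only if
\begin{equation}
h^{11}=h^{22}=h^{33}=0,\qquad h^{12}+h^{23}+h^{31}=0,\qquad g_{12}h^{12}+g_{23}h^{23}+g_{31}h^{31}=0.
\end{equation}
Unless $g_{12}=g_{23}=g_{31}$, which is the orthocentric case, the solutions are the multiples of
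\begin{equation}
K^{123}=(g_{13}-g_{23})\,x_1\odot x_2+(g_{12}-g_{13})\,x_2\odot x_3+(g_{23}-g_{12})\,x_3\odot x_1,\label{K}
\end{equation}
where $x\odot y=x\otimes y+y\otimes x$. This tensor is antisymmetric in the labels $1,2,3$. It is the traceless form that the classical theory of altitudes attaches to a tetrahedron \cite{hw}.

\paragraph*{(ii) One point.} Take an internal point $0$, with oriented link $L$, and let $x_i$ be the vector from $0$ to the point $i$ of $L$. A tetrahedron $T$ of $L$ spans a 4-simplex with $0$, whose variation we call $h_T$. An ordered triangle $ijk$ of $L$ occurs positively in the boundary of one tetrahedron $T_+$ and negatively in that of another, $T_-$. By step (i), on the tetrahedron $0ijk$,
\begin{equation}
h_{T_+}-h_{T_-}=c_{ijk}K^{ijk},
\end{equation}
with $c_{ijk}$ symmetric in its indices. The jumps add up to zero around the triangle $0ij$:
\begin{equation}
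\sum_kc_{ijk}\,K^{ijk}(w,w')=0\qquad\text{for all bones $ij$ of $L$ and }w,w'\in\{x_i,x_j\}.\label{system}
\end{equation}
The coefficients of this system are polynomials in $s$.

If $0$ lies on the boundary, its link is a ball. Complete it to a sphere with a cone over its boundary, and set $h_T=0$ on the new tetrahedra. The boundary areas and volumes are fixed, so \eqref{system} holds again, with $c=0$ on the new triangles.

If $c=0$ at every point, the $h_v$ agree on all shared tetrahedra and vanish on the boundary, which is (R3). So we need to find, for an arbitrary triangulated 3-sphere $L$, vectors $x_i$ in Minkowski space for which \eqref{system} forces $c=0$. We use two null coordinates and put
\begin{equation}
x_i=(p_i,a_i,\varepsilon b_i),\qquad g_{ij}=p_i\cdot p_j+\varepsilon(a_ib_j+a_jb_i),\qquad p_i\in\R^2.\label{collapse}
\end{equation}
This configuration need not be admissible, since it only serves to show that a polynomial is nonzero.

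\paragraph*{(iii) The planar limit.} Regard $p_i$ as a complex number $\zeta_i$, and define $P_i=(\zeta_i,\zeta_i^2)\in\R^4$. Choose the $p_i$ generically, so that any two of them, and any four of the $P_i$, are linearly independent. This is possible because the real and imaginary parts of $\zeta$ and $\zeta^2$ are linearly independent functions. For a function $a$ on the points of $L$ write
\begin{equation}
[a]_{123}=a_1\det(p_2,p_3)+a_2\det(p_3,p_1)+a_3\det(p_1,p_2).
\end{equation}
At $\varepsilon=0$ we can treat each $K^{ijk}$ as a tensor in the plane. Evaluating \eqref{K} twice on the complex vector $(1,\I)$ gives
\begin{equation}
2\sum_{\mathrm{cyc}}(g_{13}-g_{23})\,\zeta_1\zeta_2=\sum_{\mathrm{cyc}}\zeta_1\zeta_2(\zeta_1-\zeta_2)\,\bar\zeta_3=-2\I\,[\zeta^2]_{123}.
\end{equation}
As $p_i$ and $p_j$ span the plane, \eqref{system} implies $\sum_kc_{ijk}[\zeta^2]_{ijk}=0$.

Consider the covectors $Q_{ijk}=\det(P_i,P_j,P_k,\,\cdot\,)$. Up to sign, their last two components are the imaginary and real parts of $[\zeta^2]_{ijk}$. The sum $\sum_kc_{ijk}Q_{ijk}$ therefore annihilates the last two basis vectors of $\R^4$. It also annihilates $P_i$ and $P_j$, so it vanishes. Thus $cQ$ is a 2-cycle on the sphere $L$, and hence a boundary: there are covectors $Y_T$ with
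\begin{equation}
Y_{T_+}-Y_{T_-}=c_{ijk}\,Q_{ijk}.\label{lift}
\end{equation}
We normalise them by $Y_{T_o}=0$ on one tetrahedron $T_o$. The jump \eqref{lift} annihilates $P_i$, so the number $\phi_i=Y_T(P_i)$ is the same for all $T\ni i$. Conversely, any function $\phi$ on the points of $L$ determines covectors $Y_T$, and through \eqref{lift} numbers $c_{ijk}(\phi)$, which depend only on the values of $\phi$ on $T_+\cup T_-$. This is the Maxwell correspondence between stresses and liftings \cite{rybnikov}. We conclude that every solution at $\varepsilon=0$ is of the form $c(\phi)$, with $\phi=0$ on $T_o$.

\paragraph*{(iv) The first correction.} Fix a point $i$ of $L$. For each neighbour $j$ define
\begin{equation}
w_j=\frac{g_{ii}x_j-g_{ij}x_i}{r_{ij}},\qquad r_{ij}^2=g_{ii}g_{jj}-g_{ij}^2,\qquad r_{ij}\big|_{\varepsilon=0}=\det(p_i,p_j).
\end{equation}
Then $w_j\cdot x_i=0$ and $w_j^2=g_{ii}$. Evaluate \eqref{system} on $(x_i,w_j)$ and sum over $j$. Every triangle at $i$ appears twice, and the antisymmetry of $K$ gives
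\begin{equation}
\sum_{\{j,k\}}c_{ijk}\,K^{ijk}(x_i,w_j-w_k)=0.\label{extra}
\end{equation}
To expand this in $\varepsilon$, set $(i,j,k)=(1,2,3)$. For $w\perp x_1$, equation \eqref{K} gives $K^{123}(x_1,w)=(\alpha_2x_2+\alpha_3x_3)\cdot w$, where
\begin{equation}
\alpha_2=(g_{13}-g_{23})g_{11}+(g_{12}-g_{13})g_{13},\qquad
\alpha_3=(g_{23}-g_{12})g_{11}+(g_{12}-g_{13})g_{12}.
\end{equation}
Modulo $x_1$ we have $x_j=r_{1j}w_j/g_{11}$. Moreover $w_2\cdot(w_2-w_3)=-w_3\cdot(w_2-w_3)=\frac12(w_2-w_3)^2$. Hence
\begin{equation}
K^{123}(x_1,w_2-w_3)=\frac{\alpha_2r_{12}-\alpha_3r_{13}}{2g_{11}}\,(w_2-w_3)^2.
\end{equation}
Write $w_2-w_3=\sum_{l=1}^3\gamma_lx_l$. At $\varepsilon=0$ the planar parts of $w_2$ and $w_3$ both equal $p_1$ rotated by a right angle, so $\sum\gamma_lp_l=0$. Together with $\gamma_2=g_{11}/r_{12}$ this gives $\sum\gamma_la_l=-g_{11}[a]_{123}/(r_{12}r_{13})$ at $\varepsilon=0$, and likewise for $b$. The planar part of $w_2-w_3$ contributes only $O(\varepsilon^2)$ to its square. By \eqref{collapse},
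\begin{equation}
K^{123}(x_1,w_2-w_3)=\varepsilon\,\kappa_{1;23}\,[a]_{123}[b]_{123}+O(\varepsilon^2),\qquad
\kappa_{1;23}=\frac{g_{11}(\alpha_2r_{12}-\alpha_3r_{13})}{r_{12}^2r_{13}^2}\bigg|_{\varepsilon=0}.
\end{equation}
For $p_1=(1,0)$, $p_2=(0,1)$, $p_3=(1,1)$ we find $\kappa_{1;23}=-2$. We may therefore choose the $p_i$ so that no $\kappa$ vanishes.

Divide \eqref{extra} by $\varepsilon$ and append it to \eqref{system}. For small $\varepsilon\neq0$ this does not change the solutions. The enlarged system is continuous at $\varepsilon=0$, where it implies $c=c(\phi)$ and
\begin{equation}
\big(R(a,b)\phi\big)_i:=\sum_{\{j,k\}}\kappa_{i;jk}\,[a]_{ijk}[b]_{ijk}\,c_{ijk}(\phi)=0.\label{R}
\end{equation}
Injectivity is an open condition. It thus remains to find $a$ and $b$ for which \eqref{R}, together with $\phi|_{T_o}=0$, forces $\phi=0$.

\paragraph*{(v) Propagation through the link.} The matrix $R(a,b)$ is bilinear in $a$ and $b$. Its rows and columns are labelled by the points of $L$. For sets of points $U\subset U'$, say that a matrix \emph{extends $U$ to $U'$} if it vanishes outside $U'\times U'$ and its diagonal block on $U'\setminus U$ is invertible. Extensions can be composed. If $R_1$ extends $U$ to $U'$ and $R_2$ extends $U'$ to $U''$, then $R_1+\eta R_2$ extends $U$ to $U''$ for small $\eta\neq0$. Indeed, the determinant of its block is $\eta^{|U''\setminus U'|}(d_1d_2+O(\eta))$, where $d_1$ and $d_2$ are the determinants of the two given blocks.

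Let $\St$ denote the set of points in a closed star in $L$, and let $\delta_k$ be the indicator function of the point $k$. Suppose that $U$ contains a tetrahedron $T$.

First, if $kl$ is a bone of $T$, then $R(\delta_k,\delta_l)$ extends $U$ to $U\cup\St(kl)$. Only triangles containing $kl$ contribute to \eqref{R}, so the matrix is supported on $\St(kl)\times\St(kl)$. The row of a point $i$ on the cycle around $kl$ is a nonzero multiple of $c_{ikl}(\phi)$. Suppose that $\phi=0$ on $U$ and that these rows vanish for all $i\notin U$. The cycle contains at least two points of $U$, namely those of $T$. The points outside $U$ therefore form arcs, each bounded by two distinct points of $U$. By \eqref{lift}, $Y$ is constant along such an arc. It annihilates $P_k$, $P_l$ and the $P$'s of the two bounding points, so it is zero. Hence $\phi$ vanishes on the arc, and the block is invertible.

Second, if $k\in T$, then $R(\delta_k,b)$ extends $U$ to $U\cup\St(k)$ for some $b$. As long as $\St(k)\not\subset U$, there are adjacent tetrahedra at $k$ of which one lies in $U$ and the other does not. Applying the first statement to a common bone $kl$ enlarges $U$ within $U\cup\St(k)$. We repeat this and compose the extensions, using linearity in $b$. The support condition holds for every $b$, and the determinant is polynomial in $b$, so in fact a generic $b$ will do.

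Finally, since $L$ is connected through its triangles, there is a chain $T_o=U_0\subset U_1\subset\dots$ that ends with all points of $L$. Here $U_n=U_{n-1}\cup\St(k_n)$, and $k_n$ lies in a tetrahedron contained in $U_{n-1}$. Choose one $b$ that works at every step. Composing once more, now by linearity in $a$, we obtain a matrix $R(a,b)$ whose block on the complement of $T_o$ is invertible. This is what we needed.

\paragraph*{(vi) The polynomial.} For each point, take the sum of squares of the maximal minors of \eqref{system}, keeping only the unknowns that belong to tetrahedra of the manifold. By steps (ii)--(v), this is a polynomial in $s$ that does not vanish identically on Minkowski configurations. For (R2), take $(g_{12}-g_{13})^2+(g_{12}-g_{23})^2$ for each tetrahedron. For (R1), take the Jacobian of the squared areas with respect to the squared lengths for each 4-simplex. At equal lengths this Jacobian matrix is proportional to the adjacency matrix of the Petersen graph, with eigenvalues $3$, $1$ and $-2$, so the determinant is a nonzero polynomial. The last two kinds of factor are also generically nonzero on Minkowski configurations, since these fill an open set of lengths for a single 4-simplex. The product of all factors is $\Delta$. \hfill$\square$

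\subsection{Solving the equations of motion}\noindent
Let $s^\circ$ be regular, and fix the boundary data $q$, that is the boundary areas and the boundary values $\nu_e$, to be those of $s^\circ$. Let $B$ and $F$ be the numbers of internal bones and triangles. By (R1), internal areas $J\in\R^F$ near $J^\circ=J(s^\circ)$ give each 4-simplex a geometry. Define the mismatch
\begin{equation}
C_e(J)=\begin{cases}\nu^{ve}(J)-\nu^{v'e}(J)&\text{if $e$ joins $v$ to $v'$,}\\ \nu^{ve}(J)-\nu_e&\text{if $e$ lies on the boundary.}\end{cases}
\end{equation}
The areas that come from internal lengths form a $B$-dimensional submanifold $\mathcal R$, on which $C=0$. Property (R3) says that $\ker\di C=T\mathcal R$. Choose coordinates $(s,y)\in\R^B\times\R^{F-B}$ in which $\mathcal R=\{y=0\}$ and $s$ gives the internal squared lengths on $\mathcal R$. Then, near $J^\circ$,
\begin{equation}
C=\mathsf C(s,y)\,y,\qquad\text{with an injective matrix }\mathsf C.\label{factor}
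\end{equation}
In particular, $C=0$ holds exactly on $\mathcal R$.

\begin{theorem}\label{thm2}
Areas $J$ near $J^\circ$ belong to a solution of the theory \eqref{action} if and only if they come from lengths that solve the Regge equations $\partial S_{\mathrm R}/\partial s=0$.
\end{theorem}

To prove this, we glue the data \eqref{midpoint} at the midpoints. Equality of the actions means $C(J)=0$, hence $J\in\mathcal R$. The two shapes on each internal edge then agree, so $\theta_r^{ve}=-\theta_r^{v'e}$. By \eqref{mid0}, the gluing of $\vartheta_0$ requires $N_{ve}=-N_{v'e}=:N_e$. On a boundary edge we put $N_e=N_{ve}$, which is free.

The angles $\vartheta_f$ can always be glued along a boundary face, which is an open chain. Around an internal face, they can be glued if and only if the right-hand sides of \eqref{midf} add up to zero. The $\theta_f$ cancel in this sum, which leaves
\begin{equation}
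\beta\,\Xi_f=\sum_eN_e\,\frac{\partial C_e}{\partial J_f}.\label{eom}
\end{equation}
Multipliers $N_e$ that solve \eqref{eom} exist if and only if the covector $\Xi$ annihilates $\ker\di C=T\mathcal R$. This means $\sum_f\Xi_f\,\partial J_f/\partial s=0$, and by \eqref{regge} these are the Regge equations. \hfill$\square$

Equation \eqref{eom} explains the flatness problem in Hamiltonian terms. Without the constraint, $N_e=0$ and the deficit angles must vanish. With it, the curvature is balanced by the volume flow on the edges. If the angles are taken to be periodic, there are further sectors with nonzero winding, which for $N_e=0$ give the values $\beta\Xi_f\in2\pi\Z$. In the quantum theory the periods cannot be ignored, and we will have to control these sectors.

\section{Quantum theory}\label{IV}
\subsection{Physical states and the vertex amplitude}\noindent
We keep the Hilbert space that \cite{wieland} assigns to an edge: the sum, over four spins $j_f$, of the spaces of $SU(2)$ intertwiners. The spin $j_f$ quantises $J_f$. In each intertwiner space, take the eigenvectors $|j,n\rangle$ of the oriented volume operator $\hat L_1\cdot(\hat L_2\times\hat L_3)$, numbered by $n=0,1,\dots$ in decreasing order. Following the Bohr--Sommerfeld rule \cite{bh}, we quantise $\nu$ as $n+\frac12$. The two halves of an edge carry dual spaces, and are glued by the ordinary contraction.

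The vertex amplitude should be a wave function for the Lagrangian submanifold $\Lambda_v$. Define
\begin{equation}
S_v(J)=\beta\sum_{f\subset v}J_f\Xi_f^v+\sum_{e\subset v}\sum_rI_r^{ve}\theta_r^{ve}.
\end{equation}
By \eqref{regge} and \eqref{cancel},
\begin{equation}
\di S_v=\beta\sum_{f\subset v}\Xi_f^v\,\di J_f+\sum_{e\subset v}\sum_r\theta_r^{ve}\,\di I_r^{ve}.\label{dS}
\end{equation}
We set
\begin{equation}
W_v(j,n)=\mu_v(j/\lambda)\,\E^{\I S_v(j)}\prod_{e\subset v}\int\frac{\di N_{ve}}{\sqrt{2\pi}}\,\chi(N_{ve})\,\E^{\I(\theta_0^{ve}(j)+N_{ve})(n_e+\frac12-\nu^{ve}(j))}.\label{vertex}
\end{equation}
Stationarity of the phase in $N_{ve}$ gives the constraint \eqref{constraint}. Its derivatives in $n_e$ and $j_f$ give \eqref{mid0} and \eqref{midf}. So the phase generates $\Lambda_v$, as required.

The window $\chi$ is smooth and even, positive on $(-N_o,N_o)$ and zero elsewhere, with $N_o<\pi$. It keeps the multiplier within one period of the volume flow. The parameter $\lambda$ is the scale of the spins. The weight $\mu_v\geq0$ is smooth, positive at the areas of $s^\circ$, and supported in a neighbourhood of them. It selects the branch of $\nu^{ve}$ and includes any smooth face weights. Neither $\chi$ nor $\mu_v$ depends on $\lambda$.

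As in effective spinfoams \cite{adh}, the phase of \eqref{vertex} is taken from the classical action. The difference lies in the intertwiner. A coherent intertwiner spreads over about $\sqrt\lambda$ volume levels. The state in \eqref{vertex} is a fixed rapidly decreasing function of $n_e+\frac12-\nu^{ve}$, up to a phase, so it spreads over a bounded number of levels. The uncertainty is moved to the conjugate angle, which by Theorem \ref{thm1} we do not need to constrain.

The amplitude of the triangulation is the finite sum
\begin{equation}
Z_\lambda=\sum_{j_f\text{ internal}}\ \sum_{n_e\text{ internal}}\ \prod_vW_v(j,n).
\end{equation}
The boundary is in a spin-network basis state, with labels $(j_f,n_e+\frac12)=\lambda q+\delta$. All components of $\delta$ have modulus at most one. We assume that the boundary spins can be extended inside with an integer sum on each tetrahedron, as is the case if they are integers.

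\subsection{The sum over spins}\noindent
We will use the following conditions, evaluated at $s^\circ$. All of them are invariant under rescaling.
\begin{enumerate}
\item[(a)] $\beta|\Xi_f|+N_o\sum_e|\partial C_e/\partial J_f|<2\pi$ for every internal triangle $f$.
\item[(b)] $N_o\sum_{e,\alpha}|\partial C_e/\partial q_\alpha|<\pi/2$, where $\alpha$ runs over the boundary data.
\item[(c)] Equation \eqref{eom} has a solution with $|N_e|<N_o$ for all $e$.
\end{enumerate}

\begin{theorem}\label{thm3}
Let $s^\circ$ be regular and satisfy {\rm(a)}, and let the supports of the $\mu_v$ be small enough. As $\lambda\to\infty$ at fixed $\beta$, and uniformly in $\delta$, there is an asymptotic expansion to all orders,
\begin{equation}
Z_\lambda\sim\lambda^B\,\E^{\I\lambda\Phi_\partial}\int\di^Bs\;\E^{\I\lambda S_{\mathrm R}(s)}\big(\rho_0(s)+\lambda^{-1}\rho_1(s)+\dots\big).\label{expansion}
\end{equation}
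The phase $\Phi_\partial$ depends only on the boundary geometry. The $\rho_k$ are smooth in $(s,\delta)$ and supported where $\prod_v\mu_v$ is. If this support contains no solution of the Regge equations, then $Z_\lambda=O(\lambda^{-\infty})$.

If {\rm(b)} and {\rm(c)} hold as well, then $s^\circ$ is a solution and $\rho_0(s^\circ)\neq0$. If, in addition, the Hessian of $S_{\mathrm R}$ at $s^\circ$ is nondegenerate, then
\begin{equation}
Z_\lambda=\lambda^{B/2}\,\E^{\I\lambda(S_{\mathrm R}(s^\circ)+\Phi_\partial)}\big(A(\delta)+O(\lambda^{-1})\big),\qquad A(\delta)\neq0.\label{leading}
\end{equation}
\end{theorem}

The proof has four steps.

\paragraph*{(i) The sum over volumes.} On the support of the weights, $\nu^{ve}(j)$ is at a distance of order $\lambda$ from both ends of the range of $n_e$. This is because the tetrahedron is not orthocentric, and because the shapes of one orientation account for only half of the intertwiner space. The Fourier transform of $\chi$ decreases rapidly, and there are polynomially many spin configurations. We may therefore sum each $n_e$ over all of $\Z$, with a total error $O(\lambda^{-\infty})$.

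For an internal edge put $D_e=\theta_0^{ve}+\theta_0^{v'e}$, which vanishes on $\mathcal R$. For small supports, $|D_e+N_{ve}+N_{v'e}|<2\pi$. By Poisson summation, the sum over $n_e$ then gives just $2\pi\delta(D_e+N_{ve}+N_{v'e})$. Writing $N_{ve}=N_e-D_e/2$, the edge contributes
\begin{equation}
\int\di N_e\;\chi(N_e-\tfrac12D_e)\,\chi(N_e+\tfrac12D_e)\;\E^{-\I(\bar\theta_e+N_e)C_e(j)},\qquad\bar\theta_e=\tfrac12(\theta_0^{ve}-\theta_0^{v'e}).
\end{equation}
The integrand is supported in $|N_e|\leq N_o$. A boundary edge contributes the same expression with the single factor $\chi(N_e)/\sqrt{2\pi}$ and with $\bar\theta_e=\theta_0^{ve}$.

\paragraph*{(ii) The phase.} Put $j=\lambda J$. By homogeneity, the total phase is $\lambda(G-N\cdot C)$, where $G=\sum_vS_v-\sum_e\bar\theta_eC_e$ and the boundary data are $q+\delta/\lambda$. We move the dependence on $\delta$ into the prefactor. This produces a factor that is smooth in $(J,N,\delta,\lambda^{-1})$, with leading term $\exp\big(\I\,\delta\cdot\partial_q(G-N\cdot C)\big)$. From now on, $G$ and $C$ are evaluated at $q$.

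On $\mathcal R$, the angles of the two halves of an internal edge are opposite. They cancel in $\sum_vS_v$, and the angles of the boundary edges give a constant $\Phi_\partial$. In the sum of the differentials \eqref{dS}, the terms $\theta_f\di J_f$ of the internal triangles cancel pairwise, and the terms $\theta_0\di\nu$ cancel against $\bar\theta_e\di C_e$. Hence
\begin{equation}
G=S_{\mathrm R}+\Phi_\partial,\qquad\frac{\partial G}{\partial J_f}=\beta\,\Xi_f\qquad\text{on }\mathcal R.\label{G}
\end{equation}

\paragraph*{(iii) The sum over spins.} The allowed internal spins form a coset of a lattice that lies between $\Z^F$ and $(\frac12\Z)^F$. The dual lattice is therefore contained in $\Z^F$. Poisson summation gives a constant times $\lambda^F$ times a sum of integrals over $(J,N)$, with phases
\begin{equation}
\lambda\,(G-N\cdot C-2\pi k\cdot J),\qquad k\text{ in the dual lattice.}
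\end{equation}
By \eqref{G} and (a), every $J$-derivative of $G-N\cdot C$ has modulus less than $2\pi$, uniformly on a small enough support. For $k\neq0$ the $J$-gradient of the phase is thus bounded below by a positive constant times $\lambda|k|$. Repeated integration by parts bounds the corresponding integral by any inverse power of $\lambda|k|$. These terms, the winding sectors, add up to $O(\lambda^{-\infty})$.

\paragraph*{(iv) The non-metric directions.} In the term $k=0$ we use the coordinates of \eqref{factor}. Writing $G=S_{\mathrm R}(s)+\Phi_\partial+y\cdot G_1(s,y)$, we have
\begin{equation}
G-N\cdot C=S_{\mathrm R}(s)+\Phi_\partial+y\cdot\eta,\qquad\eta=G_1-\mathsf C^{\mathrm T}N.
\end{equation}
This is where rigidity enters. Since $\mathsf C$ is injective, we can use $\eta$ as $F-B$ of the coordinates on the space of multipliers. Integrating over the others leaves a smooth and compactly supported function $f$. The formula \cite{hormander}
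\begin{equation}
\int\di y\,\di\eta\;\E^{\I\lambda y\cdot\eta}f\;\sim\;\Big(\frac{2\pi}{\lambda}\Big)^{F-B}\sum_{l\geq0}\frac{(\I\,\partial_y\cdot\partial_\eta)^lf}{l!\,\lambda^l}\bigg|_{y=\eta=0}
\end{equation}
holds uniformly in the parameters, and proves \eqref{expansion}. The leading weight is
\begin{equation}
\rho_0(s)=\sigma(s)\,\E^{\I\delta\cdot\partial_qG}\int\di N\;\delta^{F-B}\big(G_1-\mathsf C^{\mathrm T}N\big)\,\E^{-\I N\cdot(\delta\cdot\partial_qC)}\prod_{e\text{ internal}}\chi(N_e)^2\prod_{e\text{ boundary}}\chi(N_e),\label{weight}
\end{equation}
evaluated at $y=0$. Here $\sigma$ is a positive Jacobian factor times $\prod_v\mu_v$.

If (c) holds, $s^\circ$ solves the Regge equations. The components of \eqref{eom} along $\mathcal R$ are then satisfied for every $N$, and the delta function in \eqref{weight} imposes the remaining ones. By (c), the affine space of these solutions meets the open set where the windows are positive. By (b), the last exponential has a positive real part there. The integral thus has a positive real part, and $\rho_0(s^\circ)\neq0$. The remaining statements follow by applying the non-stationary and stationary phase theorems \cite{hormander} to \eqref{expansion}. \hfill$\square$

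\medskip
The conditions leave a finite range of curvature. On a compact set of regular geometries, choose $N_o$ so small that (b) holds and the second term in (a) is less than $\pi$. The rank of $\di C$ is constant, so for a Regge solution the smallest multiplier solving \eqref{eom} is bounded by a constant times $\beta\max_f|\Xi_f|$. Hence there is a number $\kappa_o>0$ such that (a), (b) and (c) hold for every Regge solution in this set with
\begin{equation}
\beta\,|\Xi_f|<\kappa_o\qquad\text{for all internal }f.\label{window}
\end{equation}
This number does not depend on the spins, whereas the window of \cite{adh} closes like $\lambda^{-1/2}$. Curved and flat nondegenerate solutions enter \eqref{leading} with the same power of $\lambda$.

Such curved solutions exist. Any linear triangulation of a region of $\R^4$ becomes admissible and regular if we perturb its points generically and compress the time coordinate. The standard test of flatness \cite{adh,hhlq} has three 4-simplices around one triangle. It has no internal bones, so every geometry is a solution, and the flat ones make up only 14 of its 15 dimensions. Near a regular flat geometry there is thus an open set of curved ones to which \eqref{leading} applies. With internal bones, any regular flat geometry with a nondegenerate Hessian continues to a solution for all nearby boundary lengths, and this solution is curved unless the boundary admits a flat filling. Flat geometries with internal points have a degenerate Hessian, but \eqref{expansion} holds for them too.

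\section{Conclusion}\noindent
The Hamiltonian theory of \cite{wieland} does lack a condition on the volumes, but it is not the closure of the normals, which holds identically on the geometric branch. The missing constraint ties the volume of each tetrahedron to the ten areas of the adjacent 4-simplex. It is first class, and its flow makes the vertex conditions Lagrangian.

That one such constraint per tetrahedron suffices is a global property of triangulated 4-manifolds. Near a generic geometry, matching areas and volumes implies matching lengths. The shape-matching conditions, and with them a Levi-Civita connection, thus follow from conditions on commuting observables. The equations of motion became the Regge equations, and the discrete sum over spins and intertwiners became an integral over lengths in which curvature is not suppressed.

These results have limits. They hold on a fixed triangulation with spacelike tetrahedra, on one orientation branch, and in a neighbourhood of a regular geometry. We have not excluded non-metric solutions of $C=0$ far from such a geometry. The bound $\kappa_o$ depends on the triangulation and may shrink near $\Delta=0$, and we make no claim about refinement. Finally, \eqref{vertex} is a new amplitude on the old Hilbert space, and Theorem \ref{thm3} says nothing about the EPRL amplitude itself. It is natural to ask whether the EPRL vertex, averaged over the flow of \eqref{constraint} with the same window, has the same asymptotics. We have not proved this.

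\begin{thebibliography}{99}
\bibitem{regge} T. Regge, General relativity without coordinates, Nuovo Cim. 19, 558 (1961).
\bibitem{wieland} W. M. Wieland, Hamiltonian spinfoam gravity, Class. Quantum Grav. 31, 025002 (2014), arXiv:1301.5859.
\bibitem{eprl} J. Engle, E. Livine, R. Pereira and C. Rovelli, LQG vertex with finite Immirzi parameter, Nucl. Phys. B 799, 136 (2008), arXiv:0711.0146.
\bibitem{bonzom} V. Bonzom, Spin foam models for quantum gravity from lattice path integrals, Phys. Rev. D 80, 064028 (2009), arXiv:0905.1501.
\bibitem{hk} F. Hellmann and W. Kami\'nski, Holonomy spin foam models: asymptotic geometry of the partition function, JHEP 10, 165 (2013), arXiv:1307.1679.
\bibitem{brw} J. W. Barrett, M. Ro\v{c}ek and R. M. Williams, A note on area variables in Regge calculus, arXiv:gr-qc/9710056.
\bibitem{makela} J. M\"akel\"a, Variation of area variables in Regge calculus, arXiv:gr-qc/9801022; J. M\"akel\"a and R. M. Williams, Constraints on area variables in Regge calculus, arXiv:gr-qc/0011006.
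\bibitem{ds} B. Dittrich and S. Speziale, Area-angle variables for general relativity, New J. Phys. 10, 083006 (2008), arXiv:0802.0864.
\bibitem{dr} B. Dittrich and J. P. Ryan, On the role of the Barbero--Immirzi parameter in discrete quantum gravity, arXiv:1209.4892.
\bibitem{as} F. Anz\`a and S. Speziale, A note on the secondary simplicity constraints in loop quantum gravity, arXiv:1409.0836.
\bibitem{adh} S. K. Asante, B. Dittrich and H. M. Haggard, Effective spin foam models for four-dimensional quantum gravity, Phys. Rev. Lett. 125, 231301 (2020), arXiv:2004.07013.
\bibitem{hhlq} M. Han, Z. Huang, H. Liu and D. Qu, Complex critical points and curved geometries in four-dimensional Lorentzian spinfoam quantum gravity, Phys. Rev. D 106, 044005 (2022), arXiv:2110.10670.
\bibitem{perini} C. Perini, What the flatness constraint of EPRL really constrains, arXiv:2611.36633.
\bibitem{han26} M. Han, Pure integral formula of spinfoam amplitude and curvature corrections in effective theory, arXiv:2611.25033.
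\bibitem{han17} M. Han, Einstein equation from covariant loop quantum gravity in semiclassical continuum limit, arXiv:1705.09030.
\bibitem{wieland2} W. M. Wieland, New action for simplicial gravity in four dimensions, arXiv:1407.0025.
\bibitem{bds} M. Bruno, P. Don\`a and G. Sreeram, Closing the loop: from EPRL-FK spinfoams to Regge dynamics, arXiv:2609.37179.
\bibitem{sw} S. Speziale and W. M. Wieland, The twistorial structure of loop-gravity transition amplitudes, Phys. Rev. D 86, 124023 (2012).
\bibitem{km} M. Kapovich and J. J. Millson, The symplectic geometry of polygons in Euclidean space, J. Diff. Geom. 44, 479 (1996).
\bibitem{gerber} L. Gerber, The orthocentric simplex as an extreme simplex, Pacific J. Math. 56, 97 (1975).
\bibitem{bh} E. Bianchi and H. M. Haggard, Discreteness of the volume of space from Bohr--Sommerfeld quantization, Phys. Rev. Lett. 107, 011301 (2011).
\bibitem{barrett} J. W. Barrett, R. J. Dowdall, W. J. Fairbairn, F. Hellmann and R. Pereira, Lorentzian spin foam amplitudes: graphical calculus and asymptotics, Class. Quantum Grav. 27, 165009 (2010), arXiv:0907.2440.
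\bibitem{bf} J. W. Barrett and T. J. Foxon, Semiclassical limits of simplicial quantum gravity, Class. Quantum Grav. 11, 543 (1994).
\bibitem{cjt} J. Cruickshank, B. Jackson and S. Tanigawa, Volume rigidity of simplicial manifolds, arXiv:2503.01647.
\bibitem{hw} H. Havlicek and G. Wei\ss, Altitudes of a tetrahedron and traceless quadratic forms, arXiv:1304.0179.
\bibitem{rybnikov} K. Rybnikov, Stresses and liftings of cell-complexes, Discrete Comput. Geom. 21, 481 (1999).
\bibitem{hormander} L. H\"ormander, \emph{The Analysis of Linear Partial Differential Operators I} (Springer, 1990), Section 7.7.
\end{thebibliography}
\end{document}
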